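\documentclass[twocolumn]{webofc}

\usepackage[varg]{txfonts}
\usepackage[pdftex,bookmarksopen]{hyperref}

\newcommand{\nn}{\nonumber}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{A unitary formulation of the combined analysis of inclusive/exclusive electroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{
Motivated by the inclusive CLAS12 data and by the progress in partial-wave analyses of meson electroproduction, we derive the part of the proton structure functions that is fixed by exclusive amplitudes. The result is a closed formula which follows from unitarity and time reversal. It includes the interference of the resonances with each other and with the background, and gives the best lower bound that its input allows. The remainder is non-negative and, under a generic condition, has no resonance poles. Breit--Wigner sums in general have neither property. Together with one unpolarized cross section, the formula confines $F_1$, $F_2$, $g_1$ and $g_2$ to explicit intervals.
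}
\maketitle

\section{Introduction}
\label{intro}

Inclusive electron scattering in the resonance region bears on the parton distributions at large $x$ and is the testing ground of quark-hadron duality~\cite{Bloom,MEK}. At Jefferson Lab, CLAS has mapped the structure function $F_2$ in the hadronic invariant mass $W$ and the photon virtuality $Q^2$~\cite{Osipenko}, and Hall~C has separated the longitudinal and transverse cross sections~\cite{Liang}. The CLAS12 data now extend to $Q^2\approx10$~GeV$^2$~\cite{Klimenko}. On the exclusive side, the analyses of meson electroproduction have delivered the $N^*$ electrocouplings $A_{1/2}$, $A_{3/2}$ and $S_{1/2}$~\cite{AB}, the complex multipoles~\cite{MAID,JBW}, and the transition form factors at the resonance poles~\cite{Suzuki,Wang}.

The two kinds of data were connected in Refs.~\cite{HBproc,HB19}, where the electrocouplings enter an incoherent sum of Breit--Wigner cross sections, and the difference from the inclusive data is taken as the background. Interference among resonances was added in Ref.~\cite{HB21}, and the spin structure functions were treated in Ref.~\cite{HB23}. These sums leave out the interference with the non-resonant amplitudes. As we show in Sec.~\ref{S:res}, the subtracted background can then be negative, and it still contains resonance poles. The recent duality study of the CLAS12 data~\cite{Wunderlich} uses the ANL-Osaka coupled-channel model instead, on which its sum over final states and its longitudinal-transverse separation depend.

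In this work, we split the inclusive response of each partial wave into a term $H$, computed from the measured exclusive amplitudes, and a remainder $B$. No line shape or background model is needed. We prove that (i) $B$ is non-negative, (ii) unitarity and time reversal impose no further restriction on the real response matrix, and (iii) $H$ generically has the resonance poles of the full response with their exact residues, even if most decay channels are unobserved. We also show that (iv) $B$ is bounded by the non-resonant amplitudes into the unobserved channels.

For one channel and one photon helicity, statement (i) is the inequality of {\L}ukaszuk~\cite{Lukaszuk}, which extends Watson's theorem~\cite{Watson} above the inelastic threshold. It has been used to restrict the phase of the pion form factor~\cite{EL} and in $\gamma\gamma\to\pi\pi$~\cite{Lyth}, and related coupled-channel relations appear in Ref.~\cite{Babelon}. We use it in the opposite direction, to evaluate the inclusive cross section. To our knowledge, the optimal bounds on the full helicity matrix, statements (iii) and (iv), and the resulting intervals for the structure functions are new.

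\section{Formalism}\label{S:form}

We work to first order in the electromagnetic current, at fixed $W$ and $Q^2>0$, and in one partial wave of given spin $J$, parity and isospin. The current acting on the proton creates three hadronic states $|a\rangle$, $a=1,2,3$, with the helicities of $A_{1/2}$, $A_{3/2}$ and $S_{1/2}$. For $J=1/2$ the second state is absent, and all matrices below shrink accordingly. The inclusive response is $\Sigma_{ab}=\langle a|b\rangle$. With a bar denoting the sum over partial waves, we normalize the states and choose the sign of $|3\rangle$ such that
\begin{align}
\sigma_T&=\bar\Sigma_{11}+\bar\Sigma_{22}, & \sigma_L&=\bar\Sigma_{33},\nn\\
\sigma_{TT}&=\bar\Sigma_{11}-\bar\Sigma_{22}, & \sigma_{LT}&=\bar\Sigma_{13}.\label{Eq:sig}
\end{align}
The unpolarized cross section is $\sigma_U=\sigma_T+\epsilon\sigma_L=\tr\cE\bar\Sigma$, where $0<\epsilon<1$ is the photon polarization parameter and $\cE=\mathrm{diag}(1,1,\epsilon)$. The structure functions are~\cite{HB23,DPV}
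\begin{align}
F_1&=\mathcal N\sigma_T,\qquad F_2=\frac{2x\mathcal N}{1+\gamma^2}(\sigma_T+\sigma_L),\nn\\
g_1&=\frac{\mathcal N}{1+\gamma^2}(\sigma_{TT}+\gamma\sigma_{LT}),\nn\\
g_2&=\frac{\mathcal N}{1+\gamma^2}(\sigma_{LT}/\gamma-\sigma_{TT}),\label{Eq:sf}
\end{align}
with $\mathcal N=KM_N/(4\pi^2\alpha)$, $K=(W^2-M_N^2)/(2M_N)$, $\gamma=Q/\nu$, and $\nu$ the energy transfer.

Let $c$ label an orthonormal basis of the open hadronic channels, including the multi-pion continuum, and define
\begin{equation}
S_{cc'}=\langle c,\mathrm{out}|c',\mathrm{in}\rangle,\qquad \cF_{ca}=\langle c,\mathrm{out}|a\rangle .
\end{equation}
Time reversal combined with a rotation by $\pi$ is an antiunitary map $\Theta$ with $\Theta^2=1$. In the usual phase convention it exchanges $|c,\mathrm{in}\rangle$ with $|c,\mathrm{out}\rangle$ and leaves $|a\rangle$ unchanged. Hence $\Sigma$ is real and symmetric, the unitary matrix $S$ is symmetric, and $\langle c,\mathrm{in}|a\rangle=\cF_{ca}^*$, so that
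\begin{equation}
\Sigma=\cF^\dagger\cF,\qquad S^\dagger\cF=\cF^* .\label{Eq:Watson}
\end{equation}

Suppose that the electroproduction amplitudes are known for $n$ channels, and collect them in the $n\times3$ matrix $f$. The first $k\le n$ of these channels also serve as hadron beams, and the known $n\times k$ block of $S$ is called $s$. Experiment provides $k=1$, the $\pi N$ beam, with final states $\pi N$, $\eta N$, $K\Lambda$, and so on. A hat denotes the first $k$ rows of a matrix. The rows of the unmeasured channels are $\cF_X$ and, for the beam columns of $S$, $S_X$. Unitarity of these columns and the first $k$ rows of Eq.~\eqref{Eq:Watson} give
\begin{align}
S_X^\dagger S_X&=d\equiv1-s^\dagger s,\nn\\
S_X^\dagger\cF_X&=h\equiv\hat f^{\,*}-s^\dagger f .\label{Eq:dh}
\end{align}
Both $d$ and $h$ are known. With $d^+$ the pseudo-inverse of $d$, the matrix $\Pi=S_Xd^+S_X^\dagger$ is the orthogonal projector onto the range of $S_X$. Inserting $\Pi+(1-\Pi)$ in $\cF_X^\dagger\cF_X$, we obtain
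\begin{align}
\Sigma&=H+B,\nn\\
H&=f^\dagger f+h^\dagger d^+h,\nn\\
B&=\cF_X^\dagger(1-\Pi)\cF_X\succeq0,\label{Eq:main}
\end{align}
where $\succeq0$ means positive semidefinite. This is statement (i). The first term of $H$ is the measured cross section. The second is the production of unmeasured channels that is required to account for the phases of the measured amplitudes. Equivalently, $H_{ab}=\langle a|P|b\rangle$, where $P$ projects onto the span of the $n$ outgoing \emph{and} the $k$ incoming states. Thus $H$ can only grow as data are added.

We now prove statement (ii). By Eq.~\eqref{Eq:dh}, consistent data satisfy $\hat s=\hat s^{\,T}$, $d\succeq0$ and $dd^+h=h$. Given such data, \emph{a real symmetric matrix $\Sigma$ can be realized with a symmetric unitary $S$ and amplitudes obeying Eq.~\eqref{Eq:Watson} if and only if $\Sigma\succeq H$.} Necessity was shown above. For sufficiency, take the standard basis of $\mathbb C^n\oplus\mathbb C^k\oplus\mathbb C^3$ as the outgoing states. Define the $k$ incoming beam states and the three states $|a\rangle$ as the columns of
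\begin{equation}
\begin{pmatrix}s\\ d^{1/2}\\0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}f\\ (d^+)^{1/2}h\\ (\Sigma-H)^{1/2}\end{pmatrix},
\end{equation}
respectively. The incoming states are orthonormal, $\langle a|b\rangle=\Sigma_{ab}$, and $\langle j,\mathrm{in}|a\rangle=(s^\dagger f+h)_{ja}=f_{ja}^*$ for $j\le k$. Exchange $|j,\mathrm{in}\rangle$ with $|j,\mathrm{out}\rangle$ for $j\le k$, and keep $|a\rangle$ fixed. Since $\hat s$ is symmetric and $\Sigma$ is real, this conjugates every scalar product among these $2k+3$ vectors. It therefore defines an antiunitary involution on their span, which we extend to a map $\Theta$ on the whole space by any complex conjugation on the orthogonal complement. Setting $|c,\mathrm{in}\rangle=\Theta|c,\mathrm{out}\rangle$ for all $c$ gives the required $S$ and $\cF$. The construction uses $k+3$ unmeasured channels, which the $\pi\pi N$ continuum supplies above its threshold.

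If $k=n$, the range of $P$ is invariant under $\Theta$. Then $H$ is real, and $B$ can be any real positive semidefinite matrix. If $k<n$, the matrix $I=\im H$ need not vanish. It is a time-reversal-odd interference which the remainder has to cancel, as in the Christ--Lee theorem~\cite{ChristLee}. This raises the bound to
\begin{equation}
\sigma_U\ge\sum_{\rm waves}\Big[\tr\cE H+2\sqrt{I_{12}^2+\epsilon\,(I_{13}^2+I_{23}^2)}\Big].\label{Eq:opt}
\end{equation}
The proof uses a lemma of Holevo~\cite{Holevo}, whose argument we repeat. In each wave, let $U=\cE^{1/2}(\Sigma-\re H)\cE^{1/2}$ and $Z=i\cE^{1/2}I\cE^{1/2}$. The condition $\Sigma\succeq H$ and its complex conjugate read $U\succeq\pm Z$. Taking diagonal elements in an eigenbasis of $Z$ gives $\tr U\ge\tr|Z|$. The eigenvalues of $Z$ are zero and plus or minus the square root in Eq.~\eqref{Eq:opt}, which proves the bound. The choice $U=|Z|=(Z^2)^{1/2}$ is real and satisfies $U\succeq Z$. By statement (ii), Eq.~\eqref{Eq:opt} is therefore attained, and no larger bound follows from the same input.

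We turn to statement (iii). Consider a resonance at $W=z_r$, with $\im z_r<0$. We make the standard assumption that the amplitudes continue meromorphically from the real axis to $z_r$ and $z_r^*$, that they are regular at the physical-sheet point $z_r^*$, and that the pole at $z_r$ is simple and factorizes:
\begin{align}
S&\simeq\frac{2i\,GG^T}{z_r-W},\qquad \cF\simeq\frac{G\cA^T}{z_r-W},\nn\\
\Sigma&\simeq\frac{\cA\cA^T}{2i\,(z_r-W)} .\label{Eq:pole}
\end{align}
Here $G$ is the column of hadronic couplings. The column $\cA$ holds the complex electrocouplings at the pole~\cite{Suzuki,Wang}, up to kinematic factors. The last relation expresses factorization in the forward Compton amplitude, whose imaginary part is $\Sigma$.

For any matrix $Y$, let $Y^\#(W)=Y(W^*)^\dagger$ be the continuation of $Y^\dagger$. For finitely many channels, the last two relations in Eq.~\eqref{Eq:pole} follow from the first. Indeed, $\cF=S\cF^{\#T}$ gives $\cA=2i\cF^\#(z_r)G$, and $\Sigma=\cF^\#\cF$ then has the stated residue (see Ref.~\cite{CGL} for the one-channel relation between residues and physical-sheet values).

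The claim is that \emph{if $\det d=\det(1-s^\#s)$ has a pole at $z_r$, then $B$ is regular at $z_r$ and $z_r^*$.} To prove it, we continue the matrix of scalar products of the measured outgoing states, the incoming beam states and the states $|a\rangle$,
\begin{equation}
\Omega=\begin{pmatrix}1&s&f\\ s^\#&1&\hat f^{\,\#T}\\ f^\#&\hat f^{\,T}&\Sigma\end{pmatrix}.\label{Eq:Gram}
\end{equation}
Its upper-left block of size $n+k$ has determinant $\det d$, and the Schur complement of that block is $\Sigma-H=B$. Hence
\begin{equation}
B_{ab}=\frac{\det\Omega^{(ab)}}{\det d},\label{Eq:minor}
\end{equation}
where $\Omega^{(ab)}$ is that block bordered by row $a$ and column $b$ of the last block. The entries marked with $\#$ are regular at $z_r$. With $G_m$ the measured rows of $G$, Eq.~\eqref{Eq:pole} shows that the singular part of $\Omega$ is
\begin{equation}
\frac{2i}{z_r-W}\begin{pmatrix}G_m\\0\\ \cA/(2i)\end{pmatrix}
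\begin{pmatrix}0&\hat G^T&\cA^T/(2i)\end{pmatrix},
\end{equation}
which has rank one. A determinant is an affine function of the coefficient of a rank-one term, so every minor of $\Omega$ has at most a simple pole. The denominator of Eq.~\eqref{Eq:minor} has a pole by hypothesis, and the ratio is regular. Regularity at $z_r^*$ follows from $B^\#=B$. The same holds for $\Sigma-\re H$, whose continuation is $(B+B^T)/2$.

For the $\pi N$ beam alone, the hypothesis reads
\begin{equation}
G_\pi\; s^\#(z_r)\,G_m\neq0 ,\label{Eq:generic}
\end{equation}
with $G_\pi$ the $\pi N$ coupling. For a Breit--Wigner resonance of constant width, the left side equals $G_\pi^2(1-\beta_m)$, where $\beta_m$ is the branching fraction into all measured channels. In general, a state coupled to $\pi N$ and to some unmeasured channel violates Eq.~\eqref{Eq:generic} only if a complex number vanishes by accident. In a purely elastic wave, where $d\equiv0$, the conclusion holds as well, since $H=f^Tf/s$ has the residue of $\Sigma$ in Eq.~\eqref{Eq:pole}.

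Finally, we prove statement (iv), which controls $B$ on the real axis. Suppose that the amplitudes have the form used in dynamical coupled-channel models~\cite{Suzuki},
\begin{equation}
S=S^0+2i\,GDG^T,\qquad \cF=\cF^0+GD\cA^T .\label{Eq:two}
\end{equation}
The columns of $G$ and $\cA$ are now the vertices of a set of levels, $D$ is their propagator matrix, and all quantities may depend on $W$. Let $Y$ solve $2i\hat G^TY=\cA^T$. A solution exists for one level with $G_\pi\ne0$, and for up to $k$ levels with linearly independent couplings to the beam channels. Any other levels are included in $S^0$ and $\cF^0$. The propagator cancels in $\cF_X-S_XY$, and $(1-\Pi)S_X=0$. Therefore
\begin{align}
&B=R^\dagger(1-\Pi)R\preceq R^\dagger R,\nn\\
&R=\cF_X-S_XY=\cF^0_X-S^0_XY .\label{Eq:rem}
\end{align}
In particular, $H=\Sigma$ if these levels are the only route to the unmeasured channels, however large the background in the measured ones.

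Equation~\eqref{Eq:main} gives a second case of equality. If the number of unmeasured channels equals the rank of $d$, then $\Pi=1$ and $H=\Sigma$, for any number of overlapping resonances and any background. This applies to the three decay modes of Ref.~\cite{HB19} when $\pi N$ and $\eta N$ are measured, to the extent that the third mode acts as a single channel.

\section{Results and discussion}\label{S:res}

The simplest input is single-pion production, $n=k=1$. We write $s=\eta e^{2i\delta}$ in terms of the $\pi N$ phase shift and inelasticity, and $f_a=e^{i\delta}(u_a+iv_a)$ with real $u_a$ and $v_a$. Then $d=1-\eta^2$ and $h_a=e^{-i\delta}[(1-\eta)u_a-i(1+\eta)v_a]$, so that
\begin{equation}
H_{ab}=\frac{2u_au_b}{1+\eta}+\frac{2v_av_b}{1-\eta}.\label{Eq:one}
\end{equation}
For $\eta=1$, Watson's theorem gives $v_a=0$ and the last term is dropped. The diagonal elements of $\Sigma\succeq H$ reproduce the inequality of Refs.~\cite{Lukaszuk,EL}.

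We denote by $\sigma^\ex$ the cross sections of Eq.~\eqref{Eq:sig} with $\Sigma$ replaced by $\re H$. In the single-pion case, they are obtained from the standard multipole expansions~\cite{DPV} by replacing $u_au_b+v_av_b$ with Eq.~\eqref{Eq:one}. For example,
\begin{align}
\sigma_T^\ex={}&\frac{2\pi p_\pi W}{KM_N}\sum_{I,l}c_I\,(l+1)^2\nn\\
&\times\Big[(l+2)\big(\|E_{l+}\|^2+\|M_{l+1,-}\|^2\big)\nn\\
&\qquad+l\,\big(\|M_{l+}\|^2+\|E_{l+1,-}\|^2\big)\Big].\label{Eq:mult}
\end{align}
Here $p_\pi$ is the center-of-mass pion momentum, and $c_{1/2}=3$, $c_{3/2}=2/3$ are the isospin weights of the proton multipoles. For a multipole $e^{i\delta}(u+iv)$, the symbol $\|\cdot\|^2$ stands for $2u^2/(1+\eta)+2v^2/(1-\eta)$. Every wave contributes positively, so a truncated sum is still a lower bound.

The Breit--Wigner ansatz for an isolated resonance is a special case. Take one level in Eq.~\eqref{Eq:two}, with $S^0=1$, $\cF^0=0$, $G_c^2=M_r\Gamma_c(W)$ and $D^{-1}=M_r^2-W^2-iM_r\Gamma_{\rm tot}(W)$. Equation~\eqref{Eq:rem} gives $H=\Sigma=\cA\cA^TM_r\Gamma_{\rm tot}|D|^2$, which is the contribution of that resonance in Refs.~\cite{HBproc,HB19}. At the peak it is $1/\beta_{\pi N}$ times the single-pion cross section. With the branching fractions of Ref.~\cite{HB19}, this factor is 2.2 for the $N(1535)~1/2^-$, 4 for the $\Delta(1620)~1/2^-$ and 10 for the $\Delta(1700)~3/2^-$. Rescaling the resonant single-pion yield is an old way of estimating two-pion production~\cite{Karliner}. Equation~\eqref{Eq:one} does so without identifying the resonances, and cannot overshoot.

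The two approaches differ once a background is present. Consider one helicity, $D^{-1}=M_r-W-i\Gamma/2$, real couplings with $G^TG=\Gamma/2$ and $G_\pi^2=\beta\Gamma/2$, and a real constant background $b$ in the $\pi N$ channel. Equation~\eqref{Eq:Watson} is solved by
\begin{align}
S&=1+2i\,GG^TD,\nn\\
\cF_c&=b\,\delta_{c\pi}+G_c\,(A+ibG_\pi)\,D,
\end{align}
with $A$ real. By Eq.~\eqref{Eq:rem}, $H$ equals the full cross section, which is the Fano profile~\cite{Fano} $\Sigma=b^2+\im[(A+ibG_\pi)^2D]$. Subtracting the Breit--Wigner term $A^2\im D$ instead leaves
\begin{equation}
b^2+\frac{2b\sqrt{\beta\sigma_0}\;\xi-\beta b^2}{1+\xi^2},\label{Eq:Fano}
\end{equation}
where $\xi=2(M_r-W)/\Gamma$, $\sigma_0=2A^2/\Gamma$ is the peak height, and we took $AG_\pi>0$. No real choice of the subtracted electrocoupling removes the term odd in $\xi$, so the pole remains. The extrema of Eq.~\eqref{Eq:Fano} are
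\begin{equation}
b^2\Big(1-\frac\beta2\Big)\pm\frac12\sqrt{\beta b^2(\beta b^2+4\sigma_0)} .
\end{equation}
For $\beta=0.6$, as for the $N(1520)~3/2^-$, a flat background $b^2=0.1\sigma_0$ is thus turned into a structure that ranges from $-0.18\sigma_0$ to $0.32\sigma_0$. Rapid variations of the subtracted background, such as those attributed to channel openings in Ref.~\cite{HBproc}, may therefore also contain resonance-background interference.

The coherent sum of Refs.~\cite{HB21,HB23} does not remove the poles either. For two interfering states with electrocoupling vectors $\cA_1$ and $\cA_2$, its residue at the first pole has the form
\begin{equation}
c_1\,\cA_1\cA_1^T+c_2\,(\cA_1\cA_2^T+\cA_2\cA_1^T),
\end{equation}
where $c_2\ne0$ is proportional to the conjugate propagator of the second state. On the observable block $a,b\in\{1,3\}$, its determinant is
\begin{equation}
-c_2^2\,(\cA_{1,1}\cA_{2,3}-\cA_{1,3}\cA_{2,1})^2,
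\end{equation}
where the second index is the helicity label. The true residue in Eq.~\eqref{Eq:pole} has rank one. The two cannot cancel unless both states have the same ratio $S_{1/2}/A_{1/2}$. For the $N(1720)~3/2^+$ and $N'(1720)~3/2^+$, which dominate the interference found in Ref.~\cite{HB21}, these ratios have opposite signs. Statement (iii) has no such restriction, and applies to each of any number of overlapping states.

Since the remainder is positive, inclusive data turn the lower bound into two-sided ones. Averaging $\Sigma\succeq H$ with its complex conjugate and summing over the waves shows that $\bar B'=\bar\Sigma-\re\bar H$ is real and positive semidefinite. The Soffer--Teryaev inequality~\cite{Soffer} therefore holds for the remainder by itself,
\begin{align}
(\sigma_{LT}-\sigma_{LT}^\ex)^2\le{}&(\sigma_L-\sigma_L^\ex)\nn\\
&\times\frac{\sigma_T+\sigma_{TT}-\sigma_T^\ex-\sigma_{TT}^\ex}{2}.
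\end{align}
A single unpolarized measurement fixes
\begin{equation}
\Delta=\sigma_U-\sigma_U^\ex=\tr\cE\bar B'\ge0 .
\end{equation}
Each combination in Eq.~\eqref{Eq:sf} has the form $\tr O\bar\Sigma$ with a real symmetric matrix $O$. As $\cE^{1/2}\bar B'\cE^{1/2}$ is positive with trace $\Delta$, we have
\begin{equation}
\lambda_{\min}\Delta\le\tr O\bar\Sigma-\tr O\bar H\le\lambda_{\max}\Delta,\label{Eq:int}
\end{equation}
where $\lambda_{\min}$ and $\lambda_{\max}$ are the extreme eigenvalues of $\cE^{-1/2}O\cE^{-1/2}$. For $F_1$, $\sigma_L$ and $F_2$ this matrix is diagonal. For $g_1$ its eigenvalues are $-1$ and $(1\pm r_1)/2$, and for $g_2$ they are $1$ and $(-1\pm r_2)/2$, with
\begin{equation}
r_1=\sqrt{1+\gamma^2/\epsilon},\qquad r_2=\sqrt{1+1/(\gamma^2\epsilon)} .
\end{equation}

\begin{table*}
\centering
\caption{Coefficients of the intervals in Eq.~\eqref{Eq:int}. The structure functions follow by multiplying with the kinematic factors of Eq.~\eqref{Eq:sf}.}
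\label{T:int}
\begin{tabular}{llll}
\hline
Observable & $\tr O\bar\Sigma$ & $\lambda_{\min}$ & $\lambda_{\max}$\\
\hline
$F_1$ & $\sigma_T$ & $0$ & $1$\\
$\sigma_L$ & $\sigma_L$ & $0$ & $1/\epsilon$\\
$F_2$ & $\sigma_T+\sigma_L$ & $1$ & $1/\epsilon$\\
$g_1$ & $\sigma_{TT}+\gamma\sigma_{LT}$ & $-\max\{1,(r_1-1)/2\}$ & $(1+r_1)/2$\\
$g_2$ & $\sigma_{LT}/\gamma-\sigma_{TT}$ & $-(1+r_2)/2$ & $\max\{1,(r_2-1)/2\}$\\
\hline
\end{tabular}
\end{table*}

The results are collected in Table~\ref{T:int}. For $k=n$, and in particular for single-pion input, every endpoint is attained: by statement (ii), the rank-one remainder built from the corresponding eigenvector can be placed in any wave with $J\ge3/2$. Positivity alone gives the same table with $H=0$ and $\Delta=\sigma_U$, so the exclusive data shrink every interval by the factor $\Delta/\sigma_U$. The intervals require neither a parametrization of $\sigma_L/\sigma_T$ nor a polarized inclusive measurement. They can be integrated over $W$ to bound the truncated moments used in the duality tests of Refs.~\cite{HB21,HB23,Wunderlich}.

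Finite resolution and experimental errors can be included. The matrix $\Omega$ is positive semidefinite on the real axis, and affine in $s$, $f$, their conjugates and $\Sigma$. Its average over a kinematic bin is positive semidefinite too, so $\Sigma\succeq H$ holds when the bin-averaged $\Sigma$ is compared with $H$ computed from bin-averaged amplitudes. Errors matter most near $\eta=1$. For single-pion input and any complex $\zeta$, the norm of $|a\rangle-\zeta|\pi N,\mathrm{out}\rangle-\zeta^*|\pi N,\mathrm{in}\rangle$ gives
\begin{equation}
\Sigma_{aa}\ge4\,\re(\zeta^*f_a)-2|\zeta|^2-2\,\re(\zeta^{*2}s).
\end{equation}
Let $s$ and $f_a$ lie within distances $e_s$ and $e_f$ of their central values $\eta e^{2i\delta}$ and $e^{i\delta}(u_a+iv_a)$. Maximizing over the real and imaginary parts of $\zeta e^{-i\delta}$ yields
\begin{equation}
\Sigma_{aa}\ge\frac{2\,(|u_a|-e_f)_+^2}{1+\eta+e_s}+\frac{2\,(|v_a|-e_f)_+^2}{1-\eta+e_s},
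\end{equation}
with $y_+=\max(y,0)$. This remains finite in the elastic limit.

The method has three limitations. First, it needs the phases of the multipoles relative to those of $\pi N$ scattering, and inherits the assumptions by which a partial-wave analysis fixes them. If a phase is left open, the bounds must be extremized over it. Second, optimality refers to the data at the same $W$ and $Q^2$, and dispersion relations might add information. Third, a remainder without resonance poles need not be flat. It can have threshold singularities, and complex poles at the zeros of $\det d$. Equation~\eqref{Eq:rem} guarantees that it is small only when the non-resonant transitions into the unmeasured channels are weak.

\section{Summary}\label{S:sum}

We have expressed the inclusive response of the proton as a term $H$, given in Eq.~\eqref{Eq:main} by exclusive amplitudes alone, plus a non-negative remainder. The term $H$ reduces to the Breit--Wigner ansatz for an isolated resonance without background. Beyond that case, it includes the interference effects, generically reproduces every resonance pole coupled to $\pi N$ with its exact residue, and leads to the optimal bound of Eq.~\eqref{Eq:opt}. With one unpolarized cross section, it restricts all four structure functions to the intervals of Table~\ref{T:int}.

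These results are analytic, and we have not evaluated them with empirical multipoles. The size of $\Delta/\sigma_U$ in the second and third resonance regions thus remains to be determined. This requires only existing $\pi N$ partial waves and electroproduction multipoles~\cite{MAID,JBW}, together with the CLAS and CLAS12 inclusive data. A significantly negative $\Delta$ would show that these inputs are inconsistent. A non-negative one measures the part of the cross section that the exclusive amplitudes leave undetermined.

\end{document}
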